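\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[margin=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the strict fundamental inequality for Coxeter and Fuchsian groups of regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kosenko's theorem that entropy is strictly smaller than drift for nearest-neighbour random walks on the groups of regular hyperbolic polygons. A single stopping time replaces the Green metric and all boundary theory.
\end{abstract}

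\section{Introduction}

Let $n\ge4$ and $m\ge3$ satisfy $\frac1n+\frac1m<\frac12$, and let $\Delta_{n,m}\subset\mathbb{H}^2$ be the regular $n$-gon with angles $\frac{2\pi}{m}$ and centre $o$. Number its sides cyclically modulo $n$. For even $m$, the reflections $r_i$ in the sides generate the \textbf{Coxeter group} $\Gamma_{n,m}$. For even $n$, let $t_i$ be the translation, with axis through $o$, that carries side $i+\frac n2$ to side $i$. The $t_i$ generate the \textbf{Fuchsian group} $\mathcal{F}_{n,m}$.

For an element $x$ of either group put $|x|=d_{\mathbb{H}^2}(o,xo)$. A random walk $(X_N)$ with step distribution $\mu$ has an \textbf{entropy} and a \textbf{drift}, and the group has a \textbf{logarithmic volume}:
\[
h=\lim_{N\to\infty}\frac{H(X_N)}{N},\qquad
l=\lim_{N\to\infty}\frac{\E|X_N|}{N},\qquad
v=\lim_{R\to\infty}\frac{\log\#\{x:|x|\le R\}}{R}.
\]
Here $H$ is the Shannon entropy. Moving the base point changes $|x|$ by a bounded amount, so it does not affect these numbers. They obey the \textbf{fundamental inequality} $h\le lv$ (see \cite{Gui,Ver}), and one would like to know when it is strict. We give a new proof of the two main theorems of Kosenko \cite{Kos}.

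\begin{theorem}\label{coxeter}
Let $m$ be even and $(n,m)\notin\{(4,6),(5,4),(6,4)\}$. Then $h<lv$ for the simple random walk on $\Gamma_{n,m}$. If $n$ is even, the same is true for every probability measure $\mu$ on $\{r_i\}$ with $\mu(r_i)=\mu(r_{i+n/2})>0$ for all $i$.
\end{theorem}

\begin{theorem}\label{fuchsian}
Let $n$ be even and $(n,m)\notin\{(4,5),(4,6),(6,4),(8,3),(10,3)\}$. Then $h<lv$ on $\mathcal{F}_{n,m}$ for every probability measure $\mu$ on $\{t_i\}$ with $\mu(t_i)=\mu(t_i^{-1})>0$ for all $i$.
\end{theorem}

\noindent\textbf{Remark.} The excluded pairs are those of \cite{Kos}, except that $(4,7)$ is no longer excluded from Theorem \ref{fuchsian}. Since $v=1$ and the hitting measure on the circle has dimension $h/l$ \cite{Tan}, this measure is singular in all the cases above.

\medskip
The proof in \cite{Kos} rests on the rigidity theorem of Blach\`ere, Ha\"issinsky and Mathieu \cite{BHM}: if $h=lv$, then the Green metric is within a bounded distance of the hyperbolic one. That theorem in turn requires Ancona's inequalities and the theory of quasiconformal measures. Kosenko contradicts its conclusion along the powers of one translation, by trigonometric estimates which are partly checked by computer. Kosenko and Tiozzo \cite{KT22} use the same rigidity theorem to treat centrally symmetric polygons. Carrasco, Lessa and Paquette \cite{CLP} estimate the drift directly, and obtain the dimension drop for simple random walks on tilings of large degree.

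In 2026 the hitting measure was shown to be singular for all finitely supported generating walks on cocompact Fuchsian groups. B\'enard \cite{Ben} did this using winding statistics and twisted cohomology. Independently, Kosenko and Tiozzo \cite{KT26} did it using the rigidity theorem, the Na\"im current and Fourier analysis. Bogachev \cite{Bog} extended the second proof to many other lattices, including all cocompact reflection groups. Together with \cite{BHM}, these results imply both theorems even for the excluded pairs, which our argument does not reach. Our aim is simplicity. We use none of the results above, and need only Jensen's inequality, the law of large numbers and plane hyperbolic geometry.

\subsection{Our approach}

Suppose that a word of probability $p$ spells a translation $g$ of length $\ell>\log(1/p)$. Run the walk until it spells $g^k$ or $g^{-k}$, whichever leads away from the origin. The waiting time $\tau$ has mean about $p^{-k}$.
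\begin{itemize}
\item Just before the final word, entropy exceeds mean distance by at most $\log\E\tau\approx k\log(1/p)$, up to a constant. This follows by counting orbit points.
\item The final word adds about $k\ell$ to the distance and nothing to the entropy.
\end{itemize}
So at time $\tau$ the mean distance is far ahead of the entropy. Repeating the procedure loses only a constant per round, and hence $h<l$.

The condition $\ell>\log(1/p)$ and the choice of $g$ come from \cite{Kos}, as does the area count in Lemma \ref{counting}. The entropy bound in that lemma is the usual one behind the fundamental inequality. Lemma \ref{deviation} is a deviation inequality of the kind studied in \cite{MS}, and we prove it by the classical method of contraction on average (see \cite{BL}). Lemma \ref{stopping} is related to Forghani's formula for the entropy of a stopped walk \cite{For}. What we believe to be new is the stopping rule, and with it the direct passage from Kosenko's condition to $h<l$.

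\section{Definitions}

\subsection{The tiling}

Copies of $\Delta_{n,m}$ tile $\mathbb{H}^2$, with $m$ of them at each vertex. Let $\Gamma$ stand for $\Gamma_{n,m}$ or $\mathcal{F}_{n,m}$, and let $s_i$ stand for $r_i$ or $t_i$ accordingly. Each $s_i$ carries $\Delta_{n,m}$ to the tile across side $i$, and so preserves the tiling. Therefore $\Gamma$ is transitive on the tiles, with stabilizers of order at most $2n$. If $a$ is the inradius of $\Delta_{n,m}$, then the points $s_1o,\dots,s_no$ are equally spaced on the circle of radius $L=2a$ about $o$.

\subsection{Random walks and entropy}

The \textbf{random walk} starts at $X_0=e$, and its increments $X_{N-1}^{-1}X_N$ are independent with law $\mu$.

\begin{definition}
A probability measure $\mu$ with support $\{s_1,\dots,s_n\}$ is \textbf{balanced} if it is uniform, or if $n$ is even and $\mu(s_i)=\mu(s_{i+n/2})$ for all $i$.
\end{definition}

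The measures in both theorems are balanced, since $t_i^{-1}=t_{i+n/2}$. From now on $\mu$ is balanced. In particular,
\begin{equation}\label{balance}
\mu(s_i^{-1})=\mu(s_i),\qquad\text{and}\qquad
\sum_{i=1}^n\mu(s_i)\cos\Big(\phi+\frac{2\pi i}{n}\Big)=0\quad\text{for all }\phi.
\end{equation}
For $\Gamma$-valued random variables $Z,Z'$, independent or not, we have $H(ZZ')\le H(Z)+H(Z')$, and $H(f(Z))\le H(Z)$ for any map $f$. The limits defining $h$ and $l$ exist by subadditivity.

\section{The main results}

\subsection{A criterion for strict inequality}

\begin{lemma}\label{counting}
We have $v=1$. Moreover, there is a constant $B$ such that for every $\Gamma$-valued random variable $Z$ with $\E|Z|<\infty$ and every $0<\delta\le1$,
\[
H(Z)\le(1+\delta)\,\E|Z|+\log(B/\delta).
\]
\end{lemma}

\begin{proof}
A disc of radius $R$ has area $2\pi(\cosh R-1)$, and each tile is the image of $\Delta_{n,m}$ under between $1$ and $2n$ elements of $\Gamma$. So $\#\{x:|x|\le R\}$ lies between two positive multiples of $e^R$. This gives $v=1$ and $\sum_xe^{-(1+\delta)|x|}\le B/\delta$. If $\rho$ is the law of $Z$, Jensen's inequality yields
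\[
H(Z)-(1+\delta)\,\E|Z|=\E\log\frac{e^{-(1+\delta)|Z|}}{\rho(Z)}\le\log(B/\delta).\qedhere
\]
\end{proof}

The next lemma says that the walk does not backtrack far, wherever it starts.

\begin{lemma}\label{deviation}
There is a constant $A$ such that for every $x\in\Gamma$,
\[
\E\sup_{N\ge0}\big(|x|+|X_N|-|xX_N|\big)\le A.
\]
\end{lemma}

\begin{proof}
Use the upper half-plane model with $o=(0,1)$ and $x^{-1}o=(0,e^{|x|})$. Let $y_N$ be the height of $z_N=X_No$, and let $\|\cdot\|$ be the Euclidean norm. Then
\[
|xX_N|=d_{\mathbb{H}^2}(x^{-1}o,z_N)\ge|x|-\log y_N,\qquad
e^{|X_N|}\le2\cosh|X_N|=\frac{1+\|z_N\|^2}{y_N}.
\]
So the supremum in the lemma is at most $\log(1+M^2)$, where $M=\sup_N\|z_N\|\ge1$. Every step has hyperbolic length $L$, so $\|z_{N+1}-z_N\|\le e^Ly_N$ and $M\le1+e^L\sum_Ny_N$.

A step at angle $\phi$ to the upward vertical divides the height by
\[
e^{b(\phi)}:=\cosh L-\sinh L\cos\phi=\frac{1+\cos\phi}{2}\,e^{-L}+\frac{1-\cos\phi}{2}\,e^{L}.
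\]
Thus $|b|\le L$. By concavity of the logarithm, $b(\phi)\ge-L\cos\phi$, with equality only if $\sin\phi=0$. Now \eqref{balance} shows that $\sum_i\mu(s_i)\,b(\phi+2\pi i/n)$ is positive for every $\phi$. By compactness it is at least some $c>0$. Since $b$ is even, the conditional mean of $\log(y_N/y_{N+1})$ given the past is such a sum. As $e^{-t}\le1-t+t^2$ for $|t|\le1$, a small $\eps\in(0,1]$, chosen independently of $x$, gives
\[
\E\big[(y_{N+1}/y_N)^\eps\mid X_0,\dots,X_N\big]\le1-c\eps+L^2\eps^2=:\theta<1.
\]
Hence $\E y_N^\eps\le\theta^N$, and subadditivity of $t\mapsto t^\eps$ gives $\E M^\eps\le1+e^L/(1-\theta)$. The lemma follows because $\log(1+M^2)\le\log2+2M^\eps/\eps$.
\end{proof}

\begin{lemma}\label{stopping}
Every stopping time $\tau\ge1$ with finite mean satisfies
\[
(l-h)\,\E\tau\ge\E|X_\tau|-H(X_\tau)-A.
\]
\end{lemma}

\begin{proof}
Each time the rule stops, apply it afresh to the remaining increments. This produces times $\tau=\tau_1<\tau_2<\cdots$ with i.i.d.\ gaps, and $X_{\tau_j}$ is a product of $j$ independent copies of $X_\tau$. By Lemma \ref{deviation}, $\E|xX_\tau|\ge|x|+\E|X_\tau|-A$ for every $x$. Therefore
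\[
\E|X_{\tau_j}|\ge j\,(\E|X_\tau|-A),\qquad H(X_{\tau_j})\le j\,H(X_\tau).
\]
Put $N=\lfloor j\,\E\tau\rfloor$ and $W=X_{\tau_j}^{-1}X_N$. By the law of large numbers in $L^1$, $\E|W|\le L\,\E|\tau_j-N|=o(j)$. Then $H(W)=o(j)$ by Lemma \ref{counting} with $\delta=1$. Since $X_N=X_{\tau_j}W$, we get
\[
\E|X_N|-H(X_N)\ge j\,\big(\E|X_\tau|-H(X_\tau)-A\big)-o(j).
\]
Divide by $j$ and let $j\to\infty$.
\end{proof}

\begin{theorem}\label{criterion}
Let $g=s_{i_1}\cdots s_{i_q}$ be a translation of length $\ell$. If $p:=\mu(s_{i_1})\cdots\mu(s_{i_q})>e^{-\ell}$, then $h<l=lv$.
\end{theorem}

\begin{proof}
Fix a point $w$ on the axis of $g$ and an integer $k\ge1$. For each $x\in\Gamma$, choose $g_x\in\{g^k,g^{-k}\}$ so that the angle at $w$ between $g_xw$ and $x^{-1}o$ is at least $\pi/2$. (If $x^{-1}o=w$, take either.) By the law of cosines,
\[
\cosh d_{\mathbb{H}^2}(x^{-1}o,g_xw)\ge\cosh d_{\mathbb{H}^2}(x^{-1}o,w)\,\cosh(k\ell).
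\]
Hence, with $C=\log4+2d_{\mathbb{H}^2}(o,w)$,
\begin{equation}\label{outward}
|xg_x|\ge|x|+k\ell-C.
\end{equation}

Spell $g^k$ by repeating the given word $k$ times, and $g^{-k}$ by the inverse word. Both words have $kq$ letters, and by \eqref{balance} both have probability $p^k$. Cut the increments of the walk into consecutive blocks of length $kq$. Call a block \emph{successful} if it is the word for $g_x$, where $x$ is the position of the walk when the block begins. Whatever the past, a block succeeds with probability $p^k$. So the time $\tau$ at which the first successful block ends is a stopping time with $\E\tau=kq\,p^{-k}$.

Let $Z=X_{\tau-kq}$. Then $X_\tau=Zg_Z$ is a function of $Z$, and $\E|Z|\le L\,\E\tau$. Lemma \ref{counting} with $\delta=1/\E\tau$ gives
\[
H(X_\tau)\le H(Z)\le\E|Z|+L+\log(B\,\E\tau).
\]
On the other hand, $\E|X_\tau|\ge\E|Z|+k\ell-C$ by \eqref{outward}. Lemma \ref{stopping} now yields
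\[
(l-h)\,\E\tau\ge k\,(\ell+\log p)-\log(Bkq)-A-C-L.
\]
Since $\ell+\log p>0$, the right-hand side is positive for large $k$.
\end{proof}

\subsection{Reflection groups}

One computation covers both parities of $n$, and it will serve for the Fuchsian groups as well.

\begin{proposition}\label{sides}
Suppose that $n\ge n_0$ and $m\ge m_0$, where $(n_0,m_0)$ is one of
\[
(4,7),\quad(5,6),\quad(6,5),\quad(7,4),\quad(12,3).
\]
Then the lines containing sides $i$ and $i+\lfloor n/2\rfloor$ of $\Delta_{n,m}$ are at distance $D>\log n$.
\end{proposition}

\begin{proof}
In the hyperboloid model, with the form $-x_0^2+x_1^2+x_2^2$ and $o=(1,0,0)$, side $i$ has outward unit normal $e_i=(\sinh a,\ \cosh a\cos\frac{2\pi i}{n},\ \cosh a\sin\frac{2\pi i}{n})$. Thus
\[
Q_j:=2-2\langle e_i,e_{i+j}\rangle=4\cosh^2a\,\sin^2(\pi j/n).
\]
Adjacent sides meet at the angle $2\pi/m$, so $Q_1=2+2\cos(2\pi/m)=4\cos^2(\pi/m)$. If $Q_j>4$, the two lines are disjoint, and their distance $D$ satisfies $Q_j=2+2\cosh D$. Take $j=\lfloor n/2\rfloor$. As $2+2\cosh\log n=(n+1)^2/n>4$, it suffices to show that $Q_j>(n+1)^2/n$, that is,
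\begin{equation}\label{goal}
4\cos^2\frac{\pi}{m}>\kappa^2\,\frac{(n+1)^2}{n},\qquad\text{where }\kappa=\frac{\sin(\pi/n)}{\sin(\pi j/n)}.
\end{equation}
We have $\kappa=\sin\frac{\pi}{n}$ for even $n$ and $\kappa=2\sin\frac{\pi}{2n}$ for odd $n$. So $\kappa^2<\pi^2/n^2<10/n^2$, and the right-hand side of \eqref{goal} is less than $10(n+1)^2/n^3$. This bound decreases in $n$, while the left-hand side increases in $m$. The last four cases therefore follow from the table:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
(n,m)&(5,6)&(6,5)&(7,4)&(12,3)\\\hline
4\cos^2(\pi/m)&3&\frac{3+\sqrt5}{2}&2&1\\
10(n+1)^2/n^3&\frac{360}{125}&\frac{490}{216}&\frac{640}{343}&\frac{1690}{1728}
\end{array}
\]
Only $n=4$, $m\ge7$ remains. There the right-hand side of \eqref{goal} equals $\frac{25}{8}$, and the left-hand side is at least $4-4(\pi/7)^2>4-\frac{40}{49}>\frac{25}{8}$.
\end{proof}

The hyperbolic pairs with $n\ge4$ that the proposition omits are $(4,5)$, $(4,6)$, $(5,4)$, $(5,5)$, $(6,4)$, and $(n,3)$ for $7\le n\le11$. Those with even $m$ are the exceptions in Theorem \ref{coxeter}, and those with even $n$ are the exceptions in Theorem \ref{fuchsian}.

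\begin{proof}[Proof of Theorem \ref{coxeter}]
Choose $i$ with $\mu(r_i)\ge1/n$, and put $i'=i+\lfloor n/2\rfloor$. Since $\mu$ is balanced, $\mu(r_{i'})=\mu(r_i)$. The product $g=r_ir_{i'}$ is a translation of length $2D$ along the common perpendicular of the two mirrors. By Proposition \ref{sides}, $\mu(r_i)\mu(r_{i'})\ge n^{-2}>e^{-2D}$, so Theorem \ref{criterion} applies.
\end{proof}

\noindent\textbf{Remark.} It is noted in \cite{Kos} that one may allow any positive weights with $\mu(r_i)\mu(r_{i'})\ge n^{-2}$ for some $i$. Our proof extends to these at the cost of one classical citation. Every measure on the $r_i$ is symmetric, and the second identity in \eqref{balance} was used only to bound $\E y_N^\eps$. For a finitely supported measure generating a non-elementary group, Furstenberg's theorem says that $-\frac1N\E\log y_N$ tends to a positive limit, uniformly in the choice of the point at infinity \cite[Part A, Chapters II--III]{BL}. So the argument of Lemma \ref{deviation}, applied to blocks of a fixed large number of steps, still shows that $\E y_N^\eps$ decays exponentially, uniformly in $x$.

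\subsection{Fuchsian groups}

\begin{proof}[Proof of Theorem \ref{fuchsian}]
Since $n$ is even, sides $i$ and $i+\frac n2$ are opposite, and their common perpendicular is the axis of $t_i$. So every $t_i$ has translation length $D=2a$. Choose $i$ with $\mu(t_i)\ge1/n$. By Proposition \ref{sides}, $\mu(t_i)>e^{-D}$, and Theorem \ref{criterion} applies to $g=t_i$.
\end{proof}

\begin{thebibliography}{BHM11}

\bibitem[B\'en26]{Ben} T. B\'enard, \emph{Proof of the singularity conjecture for discrete subgroups of $\mathrm{SL}_2(\mathbb{R})$}, arXiv:2609.17506.

\bibitem[BHM11]{BHM} S. Blach\`ere, P. Ha\"issinsky and P. Mathieu, \emph{Harmonic measures versus quasiconformal measures for hyperbolic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 683--721.

\bibitem[BL85]{BL} P. Bougerol and J. Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.

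\bibitem[Bog26]{Bog} N. Bogachev, \emph{Singularity of harmonic measures for hyperbolic lattices}, arXiv:2609.40357.

\bibitem[CLP21]{CLP} M. Carrasco, P. Lessa and E. Paquette, \emph{On the speed of distance-stationary sequences}, ALEA Lat. Am. J. Probab. Math. Stat. 18 (2021), 829--854.

\bibitem[For17]{For} B. Forghani, \emph{Asymptotic entropy of transformed random walks}, Ergodic Theory Dynam. Systems 37 (2017); arXiv:1410.0457.

\bibitem[Gui80]{Gui} Y. Guivarc'h, \emph{Sur la loi des grands nombres et le rayon spectral d'une marche al\'eatoire}, Ast\'erisque 74 (1980), 47--98.

\bibitem[Kos19]{Kos} P. Kosenko, \emph{Fundamental inequality for hyperbolic Coxeter and Fuchsian groups equipped with geometric distances}, arXiv:1911.00801.

\bibitem[KT22]{KT22} P. Kosenko and G. Tiozzo, \emph{The fundamental inequality for cocompact Fuchsian groups}, Forum Math. Sigma 10 (2022); arXiv:2012.07417.

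\bibitem[KT26]{KT26} P. Kosenko and G. Tiozzo, \emph{Singularity of harmonic measure for finitely supported random walks}, arXiv:2609.19115.

\bibitem[MS20]{MS} P. Mathieu and A. Sisto, \emph{Deviation inequalities for random walks}, Duke Math. J. 169 (2020); arXiv:1411.7865.

\bibitem[Tan19]{Tan} R. Tanaka, \emph{Dimension of harmonic measures in hyperbolic spaces}, Ergodic Theory Dynam. Systems 39 (2019); arXiv:1605.03874.

\bibitem[Ver00]{Ver} A. M. Vershik, \emph{Dynamic theory of growth in groups: entropy, boundaries, examples}, Russian Math. Surveys 55 (2000), 667--733.

\end{thebibliography}

\end{document}
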